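# Spaces of skew-symmetric matrices of constant rank have dimension at most corank plus two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manivel and Mezzetti classified the linear spaces of $6\times6$ skew-symmetric matrices of constant rank $4$ and found that their dimension is at most $3$. We treat every size $n$ and every rank $r$. We prove that the maximal dimension is $n-r+1$ or $n-r+2$; the previous general upper bound was $2(n-r)+1$. We determine the exact value when $3r\le 2n$ and in infinitely many further cases, and we extend the classification in rank $4$ to all sizes and dimensions. Finally, we show that there is no five-dimensional space of square matrices of constant corank two, with or without symmetry.

## 1. Introduction

We work over $\mathbb C$. A linear space of matrices has *constant rank* $r$ if all its nonzero elements have rank $r$. For even $r$ with $0<r<n$, let $\lambda(n,r)$ be the maximal dimension of a subspace of $\wedge^2\mathbb C^n$ of constant rank $r$.

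### Previous results

Manivel and Mezzetti [MM] proved that the three-dimensional subspaces of $\wedge^2\mathbb C^6$ of constant rank $4$ form four $GL_6$-orbits, and they deduced $\lambda(6,4)=3$. To our knowledge, the best results for other sizes are the following.

* **General bounds.** One has
$$n-r+1\le\lambda(n,r)\le 2(n-r)+1 .$$
The lower bound is classical [IL, Prop. 2.10], and the upper bound is Westwick's [W1]. Graham [Gr] proved the corresponding bound $2(n-r)$ for the dimension of any projective variety of skew-symmetric matrices of constant rank, where it is sharp. For *symmetric* matrices of even rank, Ilic and Landsberg [IL] proved that the maximum is $n-r+1$.
* **Small rank.** The lower bound is exact for $r\le n/2$ (Beasley) and for $r=n/2+1$, even without symmetry; see [EM]. Ellia and Menegatti [EM, Conj. 2] conjectured the same for arbitrary square matrices when $n/2+1<r<(2n+2)/3$, and proved it for $n\le10$.
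* **Small corank.** One has $\lambda(r+1,r)=3$ (see [IL]), $\lambda(8,6)=3$ [FM], $\lambda(10,8)=4$ [W2] and $\lambda(14,12)=4$ [BFM]. Boralevi and Mezzetti [BM, §1] record the conjecture that five-dimensional spaces of corank two never exist. For arbitrary square matrices of corank two, Chern class conditions leave infinitely many sizes undecided, the first being $n=34$ [W2, EM].

### New results

**Theorem A.** *For all even $r$ with $0<r<n$,*
$$\lambda(n,r)\le n-r+2 .$$
*More generally, suppose that a skew-symmetric $n\times n$ matrix of forms of degree $\delta\ge1$ has rank $r$ at every point of $\mathbb P^N$. Then $N\le n-r+1$.*

The bound is attained for all $(n,r)=(r+1,r)$, and for $(10,8)$ and $(14,12)$. The case $n-r=2$ proves the conjecture recorded in [BM].

**Theorem B.** *Let $r=2m>0$ and $q=n-r\ge2$. Then $\lambda(n,r)=n-r+1$ in each of the following cases:*

1. *$3r\le 2n$;*
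2. *$\binom{m+q}{q+1}$ is odd.*

Part 1 contains $\lambda(6,4)=3$ and proves the skew-symmetric case of the Ellia–Menegatti conjecture. By Lucas' theorem, part 2 applies whenever $m\equiv1 \pmod{2^s}$ for some $2^s>q+1$. It therefore covers infinitely many ranks in every corank $q\geq 2$.

Next we remove the restriction on the size from the classification in [MM]. Call $W\subset\wedge^2V$ *nondegenerate* if it lies in no $\wedge^2V'$ with $V'\subsetneq V$. Every $W$ is nondegenerate in a unique subspace of $V$, so it suffices to classify nondegenerate spaces.

For a partition $\mu=(\mu_1,\dots,\mu_k)$ of $d$, take a basis $u_0,u_1,f_{i,j}$ $(1\le i\le k,\ 0\le j\le\mu_i)$ of $\mathbb C^{d+k+2}$ and put
$$W_\mu=\langle\, u_0\wedge f_{i,j-1}+u_1\wedge f_{i,j}\ :\ 1\le i\le k,\ 1\le j\le \mu_i\,\rangle .$$
Writing $e_{ij}=e_i\wedge e_j$, put also
$$\begin{aligned}
\pi_5&=\langle e_{14}+e_{23},\ e_{15}+e_{24},\ e_{25}+e_{34}\rangle &&(n=5),\\
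\pi_g&=\langle e_{04}-e_{13},\ e_{05}-e_{23},\ e_{15}-e_{24}\rangle &&(n=6),\\
\pi_p&=\langle e_{03}+e_{12},\ e_{04}+e_{23},\ e_{05}+e_{13}\rangle &&(n=6),\\
\pi_7&=\langle e_{06}+e_{12},\ e_{04}+e_{23},\ e_{05}+e_{13}\rangle &&(n=7).
\end{aligned}$$
The four orbits of [MM] are those of $\pi_5,\pi_g,\pi_p$ and $\pi_t=W_{(3)}$.

**Theorem C.** *A nondegenerate space of skew-symmetric matrices of constant rank $4$, of any size and of dimension $d\ge2$, is congruent to exactly one of the following: a space $W_\mu$ with $\mu$ a partition of $d$, or, when $d=3$, one of $\pi_5,\pi_g,\pi_p,\pi_7$.*

The case $d=2$ is in [MM, FM]. Related classifications in small rank, without symmetry, are given in [MR]. The proof of Theorem C uses the theorem of [MM]; the other proofs do not.

Our last result assumes no symmetry.

**Theorem D.** *For $n\ge3$, every linear space of $n\times n$ matrices of constant rank $n-2$ has dimension at most $4$.*

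Four-dimensional examples exist for all $n\equiv2\pmod 3$, $n\ge5$ (see [W2, EM]). So the maximum is exactly $4$ for all these $n$.

We do not decide between the two possible values of $\lambda(n,r)$ in every case. In particular, we do not know whether $n-r+2$ occurs for some corank $n-r\ge3$.

## 2. Preliminaries

Projective spaces and projective bundles parametrize lines. We write $h$ for the hyperplane class and identify Chern classes on $\mathbb P^N$ with integers.

Let $\dim V=n$, and let $A:V^*\otimes\mathcal O(-\delta)\to V\otimes\mathcal O$ be skew-symmetric of constant rank $r=2m>0$ on $\mathbb P^N$. Put $q=n-r$. The image $M$ and the cokernel $E$ of $A$ are vector bundles of ranks $r$ and $q$, and
$$0\to M\to V\otimes\mathcal O\to E\to0 .\tag{1}$$
By skew-symmetry, $\ker A=E^*(-\delta)$. Hence $A$ induces a skew-symmetric isomorphism $M^*(-\delta)\to M$, whose inverse is a nondegenerate form
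$$\omega:\wedge^2M\to\mathcal O(-\delta).$$
In particular, $c_1(E)=-c_1(M)=m\delta$.

A linear space $W$ of constant rank and dimension $N+1$ gives such a map on $\mathbb P(W)$, with $\delta=1$. In that case $M$ is a subbundle of $\mathcal O^n$ and a quotient of $\mathcal O(-1)^n$, so
$$M|_\ell\simeq\mathcal O^m\oplus\mathcal O(-1)^m\quad\text{for every line }\ell .\tag{2}$$
This dictionary is standard; see [IL].

We use Le Potier's vanishing theorem in the following form [L, Thm. 7.3.5]. If $G$ is an ample bundle of rank $q$ on a smooth projective variety $X$, then
$$H^j(X,\omega_X\otimes\wedge^aG)=0\quad\text{for } a\ge1,\ j>q-a .$$

**Lemma 1.** *Let $G$ be a globally generated bundle of rank $q$ on $\mathbb P^N$, and let $a,t\ge1$. Then $H^i\big((\wedge^aG^*)(-t)\big)=0$ for $i<N-q+a$.*

*Proof.* Let $f:\mathbb P^N\to\mathbb P^N$ raise each coordinate to the power $a$. The bundle $G'=(f^*G)(t)$ is ample, and $f^*\big((\wedge^aG^*)(-t)\big)=\wedge^aG'^*$. By Le Potier's theorem and Serre duality, $H^i(\wedge^aG'^*)=0$ when $N-i>q-a$. The trace splits $\mathcal O\to f_*\mathcal O$, so pullback by $f$ is injective on cohomology. ∎

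## 3. Proof of Theorem A

Suppose that $N\ge q+2$. We show that the Atiyah class of $M$ is scalar, and then that this is impossible.

**Step 1: a vanishing.** The dual of (1) gives the exact sequence
$$0\to\wedge^2E^*\to E^*\otimes V^*\to S^2V^*\otimes\mathcal O\to S^2M^*\to0 .$$
Let $t\ge1$ and $i\in\{0,1\}$. Then $H^i(\mathcal O(-t))=0$. Since $N-q\ge2$, Lemma 1 gives
$$H^{i+1}(E^*(-t))=0,\qquad H^{i+2}\big((\wedge^2E^*)(-t)\big)=0 .$$
Therefore
$$H^0\big((S^2M^*)(-t)\big)=H^1\big((S^2M^*)(-t)\big)=0\qquad(t\ge1).\tag{3}$$

Let $\mathfrak{sp}(M)\subset\mathcal End(M)$ be the bundle of endomorphisms $\varphi$ for which $\omega(\varphi\,\cdot,\cdot)$ is symmetric. It is isomorphic to $(S^2M^*)(-\delta)$. The Euler sequence $0\to\Omega^1\to\mathcal O(-1)^{N+1}\to\mathcal O\to0$ yields an exact sequence
$$H^0(\mathfrak{sp}(M))\to H^1(\mathfrak{sp}(M)\otimes\Omega^1)\to H^1(\mathfrak{sp}(M)(-1))^{N+1}.$$
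Both ends vanish by (3), so
$$H^1(\mathfrak{sp}(M)\otimes\Omega^1)=0.\tag{4}$$

**Step 2: the Atiyah class is scalar.** Recall from [At] that the Atiyah class
$$\operatorname{at}(M)\in H^1(\mathcal End(M)\otimes\Omega^1)$$
is represented by the logarithmic derivatives $g_{ij}^{-1}dg_{ij}$ of the transition matrices. It is compatible with pullbacks and direct sums. Moreover $\operatorname{at}(\mathcal O(a))=a\operatorname{at}(\mathcal O(1))$, and $\operatorname{at}(\mathcal O(1))$ spans the one-dimensional space $H^1(\Omega^1)$ on every projective space of positive dimension.

Trivialize $\mathcal O(-\delta)$ locally, and choose local frames of $M$ in which $\omega$ is the standard symplectic form. The transition matrices preserve that form up to a scalar. Their logarithmic derivatives therefore take values in $\mathfrak{sp}_r\oplus\mathbb C\cdot\mathrm{id}$. Thus $\operatorname{at}(M)$ comes from
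$$H^1(\mathfrak{sp}(M)\otimes\Omega^1)\oplus H^1(\Omega^1).$$
By (4), $\operatorname{at}(M)=\kappa\cdot\mathrm{id}_M\otimes\operatorname{at}(\mathcal O(1))$ for some $\kappa\in\mathbb C$.

**Step 3: the contradiction.** Let $\ell$ be a line, and write $M|_\ell=\bigoplus\mathcal O(a_i)$. Pull the last identity back to $\ell$ and take diagonal components. This gives $a_i=\kappa$ for all $i$. Since $\sum a_i=-m\delta$, every $a_i$ equals $-\delta/2$. This is absurd for odd $\delta$, and in particular for linear spaces.

If $\delta$ is even, $M(\delta/2)$ is trivial on every line, hence trivial [OSS, Ch. I, Thm. 3.2.1]. Then $c(E)=(1-\delta h/2)^{-r}$. Since $q+1\le N$, we get $c_{q+1}(E)\neq0$, although $E$ has rank $q$. This contradiction proves Theorem A. ∎

## 4. Proof of Theorem B

We first prove two parity lemmas. Recall that $K(\mathbb P^N)$ has a $\mathbb Z$-basis consisting of any $N+1$ consecutive line bundles $\mathcal O(j)$.

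**Lemma 2.** *Let $G$ be a bundle on $\mathbb P^s$, $s\ge2$, with $c(G)c(G^*)=1$. Then $c_i(G)$ is even for all $i\ge1$.*

*Proof.* Put $b_i=c_i(G)$, and suppose that $i\in\{1,\dots,s\}$ is the least index with $b_i$ odd. Since line bundles generate $K(\mathbb P^s)$, the class $c(G)$ is a power of $1+h$ modulo $2$. Hence $i$ is a power of $2$.

In degree two the hypothesis reads $b_1^2=2b_2$, so $i\ne1$. Write $i=2k$. In degree $i$ the hypothesis reads
$$2b_i+2\sum_{0<j<k}(-1)^jb_jb_{i-j}+(-1)^kb_k^2=0 .$$
All terms after the first are divisible by $4$. So $b_i$ is even, a contradiction. ∎

**Lemma 3.** *Let $M$ be a bundle of rank $2m$ on $\mathbb P^N$, $N\ge3$, with $M\simeq M^*(-1)$. Then $c(M)\equiv(1-h)^m\pmod 2$.*

*Proof.* Suppose first that $N=2k-1$. The involution $G\mapsto G^*(-1)$ permutes the basis $\mathcal O(-k),\dots,\mathcal O(k-1)$ of $K(\mathbb P^N)$ without fixed points. Hence
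$$[M]=\sum_{j=0}^{k-1}a_j\,[\mathcal O(j)\oplus\mathcal O(-1-j)],\qquad a_j\in\mathbb Z,\quad\sum a_j=m.$$
The bundle $\mathcal O(j)\oplus\mathcal O(-1-j)$ has total Chern class $1-h-j(j+1)h^2\equiv1-h$, which proves the claim.

If $N$ is even, apply the same argument on a hyperplane. It shows that $[M]$ has the above form up to an integer multiple of the class of a point, since that class generates the kernel of restriction. The class of a point has total Chern class $1\pm(N-1)!\,h^N\equiv1\pmod2$. ∎

Now let $q\ge2$, and suppose that a linear space of constant rank $2m$ and dimension $q+2$ exists. Thus $\delta=1$ and $N=q+1\ge3$. In view of the classical lower bound, it suffices to show that $\binom{m+q}{q+1}$ is even and that $m>q$. (The condition $3r\le2n$ is equivalent to $m\le q$.)

**Proof of part 2.** By (1) and Lemma 3, $c(E)\equiv(1-h)^{-m}$ modulo $2$. As $E$ has rank $q$,
$$0=c_{q+1}(E)\equiv\binom{m+q}{q+1}\pmod 2 .$$

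**Proof of part 1.** Suppose that $m\le q$. The variety
$$Y=\mathbb P(M)=\{(x,[v]):v\in M_x\}\subset\mathbb P^N\times\mathbb P(V)$$
is smooth of dimension $N+r-1=n$. The fibre of the projection $p:Y\to\mathbb P(V)$ over $[v]$ is the zero scheme $Z_v\subset\mathbb P^N$ of the section of $E$ defined by $v$.

*The map $p$ is surjective.* Otherwise some $v$ lies in no $M_x$. The image of $A$ in $\wedge^2(V/\mathbb Cv)$ then has size $n-1$ and constant rank $r$ on $\mathbb P^{q+1}$. This contradicts Theorem A.

*The general fibre is a disjoint union of lines.* By generic smoothness, there is a dense open set $U\subset\mathbb P(V)$ over which $Z_v$ is a nonempty smooth curve. Its normal bundle is $E|_{Z_v}$. By adjunction, each connected component $\Gamma$ satisfies
$$2-2g(\Gamma)=(N+1-m)\deg\Gamma=(q+2-m)\deg\Gamma .$$
Since $q+2-m\ge2$, this forces $m=q$ and $\deg\Gamma=1$.

*Counting lines through a point.* Fix $x\in\mathbb P^N$ such that $\mathbb P(M_x)$ meets $U$. The lines through $x$ are parametrized by $B=\mathbb P^{N-1}=\mathbb P^m$. For $\ell\in B$, put
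$$L_\ell=H^0(\ell,M|_\ell)=\{v\in V:\ell\subset Z_v\}\subset M_x .$$
By (2), $\dim L_\ell=m$. The space $L_\ell$ is isotropic, because $\omega$ takes values in $\mathcal O(-1)$ and $H^0(\mathcal O_\ell(-1))=0$. By cohomology and base change, the $L_\ell$ form a Lagrangian subbundle $L$ of $M_x\otimes\mathcal O_B$. So we have an exact sequence
$$0\to L\to M_x\otimes\mathcal O_B\to L^*\to0 .\tag{5}$$

A vector $v\in M_x$ defines a section of $L^*$, which vanishes exactly at the lines through $x$ contained in $Z_v$. These sections generate $L^*$, whose rank is $m=\dim B$. For general $v$, the zero scheme therefore consists of $c_m(L^*)$ reduced points.

On the other hand, for general $v\in M_x$ the curve $Z_v$ is a disjoint union of lines and contains $x$. Exactly one of those lines passes through $x$. Hence $c_m(L^*)=1$.

But (5) gives $c(L)c(L^*)=1$, and $m=q\ge2$. This contradicts Lemma 2. ∎

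## 5. Proof of Theorem C

The listed spaces have constant rank $4$. For $W_\mu$ this is immediate, and for $\pi_5,\pi_g,\pi_p$ it is in [MM]. The space $\pi_7$ is the block sum of two matrices of constant rank $2$, one on $\langle e_0,e_4,e_5,e_6\rangle$ and one on $\langle e_1,e_2,e_3\rangle$.

Let $W\subset\wedge^2V$ be nondegenerate, of constant rank $4$ and dimension $d\ge2$. Nondegeneracy means that $V^*\to H^0(M^*)$ is injective.

**Step 1: the split case.** Suppose $M\simeq\mathcal O^2\oplus\mathcal O(-1)^2$. By (2), this always holds when $d=2$.

The subspace $U=H^0(M)=\langle u_0,u_1\rangle\subset V$ is Lagrangian in every $M_x$, so $W\subset U\wedge V$. Choose a complement $V'$ of $U$ and write
$$w=u_0\wedge\alpha(w)+u_1\wedge\beta(w)+\gamma(w)\,u_0\wedge u_1\qquad(w\in W),$$
with linear maps $\alpha,\beta:W\to V'$ and $\gamma:W\to\mathbb C$. The rank condition says that $s\alpha+t\beta$ is injective for all $(s,t)\ne(0,0)$.

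In particular $\gamma=\theta\circ\alpha$ for some linear form $\theta$ on $V'$. Replacing $V'$ by $\{v+\theta(v)u_1:v\in V'\}$ makes $\gamma=0$. By Kronecker's normal form [Ga, Ch. XII], a pencil of injective maps is a direct sum of standard blocks $\mathbb C^{\mu_i}\to\mathbb C^{\mu_i+1}$. Nondegeneracy excludes $\mu_i=0$. Thus $W$ is congruent to $W_\mu$.

The partition is an invariant of $W$. Indeed, the canonical map $W\otimes\mathcal O(-1)\to(V/U)\otimes\mathcal O$ on $\mathbb P(U^*)$ has cokernel $\bigoplus\mathcal O(\mu_i)$. Conversely, every $W_\mu$ has $M\simeq\mathcal O^2\oplus\mathcal O(-1)^2$, since the fibre of $M$ at $[w]$ has basis $u_0,u_1,\alpha(w),\beta(w)$.

**Step 2: $d=3$.** We use projection, as in [FM]. The union of the spaces $\mathbb P(M_x)$ has dimension at most $5$. If $n>6$, projecting from a point outside this union lowers $n$ by one and changes neither the rank nor $M$. So $M$ is the bundle of a plane of $6\times6$ matrices.

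By [MM, §§5–6], the possibilities are as follows, where $Q=T_{\mathbb P^2}(-1)$.

| orbit in size 6 | $M^*$ | $c_2(M^*)$ | $h^0(M^*)$ |
|---|---|---|---|
| $\pi_t$ | $\mathcal O^2\oplus\mathcal O(1)^2$ | 1 | 8 |
| $\pi_p$ | $\mathcal O\oplus\mathcal O(1)\oplus Q$ | 2 | 7 |
| $\pi_g$ | $Q\oplus Q$ | 3 | 6 |
| $\pi_5$ | $\operatorname{coker}(\mathcal O(-2)\to\mathcal O^5)$ | 4 | 5 |

If $n\le6$, the theorem of [MM] applies directly. If $n\ge7$, the inequality $n\le h^0(M^*)$ leaves two cases. Either $M$ splits, and Step 1 applies, or
$$n=7,\qquad M^*\simeq\mathcal O\oplus\mathcal O(1)\oplus Q,\qquad V^*=H^0(M^*).$$

In the second case, $W$ is determined up to congruence by the pair $(M,\omega)$. Any two nondegenerate forms $\omega,\omega':\wedge^2M\to\mathcal O(-1)$ are isometric. To see this, write $\omega'=\omega(\varphi\,\cdot,\cdot)$, where $\varphi$ is an $\omega$-self-adjoint automorphism of $M$. In the finite-dimensional algebra $\operatorname{End}(M)$, the unit $\varphi$ has a square root $\psi$ that is a polynomial in $\varphi$. Then $\omega'=\omega(\psi\,\cdot,\psi\,\cdot)$.

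So the second case gives a single orbit. The block decomposition of $\pi_7$ shows that it is the orbit of $\pi_7$. The four exceptional spaces are distinguished from each other, and from the $W_\mu$, by $n$ and $c_2(M^*)$.

**Step 3: $d\ge4$.** Restrict to a $\mathbb P^3\subset\mathbb P(W)$ and put $b=c_2(M^*)$. Restriction to a plane shows that $b\in\{1,2,3,4\}$. From $M^*\simeq M(1)$ and (1) we obtain
$$c_1(M^*)=2,\qquad c_3(M^*)=b-1,\qquad c_3(E)=7-3b .$$
Since $E$ is globally generated, $c_3(E)\ge0$, so $b\le2$. Every bundle on $\mathbb P^3$ satisfies the Schwarzenberger congruence $c_3\equiv c_1c_2\pmod2$, so $b$ is odd. Hence $b=1$.

By the table, $M$ splits on a plane. By Horrocks' theorem it splits on $\mathbb P(W)$ [OSS, Ch. I, Thm. 2.3.2], and Step 1 applies. ∎

## 6. Proof of Theorem D

Suppose that a five-dimensional space exists. On $\mathbb P^4$ it gives an exact sequence
$$0\to K\to\mathcal O(-1)^n\xrightarrow{\ A\ }\mathcal O^n\to E\to0,$$
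where $K$ and $E$ are bundles of rank two. Let $M=\operatorname{im}A$. We show that $\chi\big((S^3E)(-1)\big)$ is both negative and nonnegative.

**Step 1: Riemann–Roch.** We have $c(K)=c(E)(1-h)^n$. As in [W2], the equations $c_3(K)=c_4(K)=0$ give
$$c_1(E)=m:=\frac{n-2}2,\qquad c_2(E)=\frac{m(2m+1)}6,\qquad c_1(K)=-m-2 .$$
The Chern roots of $E$ are therefore $m/2\pm\sqrt{-k}$, where $k=m(m+2)/12>0$.

A Chern root $a$ of $S^3E$ contributes to $\chi\big((S^3E)(-1)\big)$ the amount
$$\binom{a+3}{4}=\frac1{24}\Big(u^4-\frac52u^2+\frac9{16}\Big),\qquad u=a+\frac32 .$$
The four values of $u$ are $\tfrac32(m+1)+j\sqrt{-k}$ with $j=\pm1,\pm3$. Using $(m+1)^2=12k+1$, we find
$$\sum u^2=88k+9,\qquad\sum u^4=-160k^2+216k+\frac{81}4 .$$
Consequently
$$\chi\big((S^3E)(-1)\big)=-\frac{k(40k+1)}6<0.\tag{6}$$

**Step 2: two complexes.** Let $C$ be the complex $\mathcal O(-1)^n\to\mathcal O^n$, placed in degrees $-1$ and $0$. Form $\wedge^2C$ and $S^3C$, with the Koszul sign rule. Their terms in degree $-j$ are sums of copies of $\mathcal O(-j)$, for $0\le j\le2$ and $0\le j\le3$ respectively.

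Locally, $C$ is the direct sum of $E$, $K[1]$ and a contractible complex. The cohomology sheaves are therefore
$$\mathcal H^{-j}(\wedge^2C)=\wedge^{2-j}E\otimes S^jK,\qquad \mathcal H^{-j}(S^3C)=S^{3-j}E\otimes\wedge^jK .$$

The bundles $\mathcal O(-1),\dots,\mathcal O(-4)$ have no cohomology on $\mathbb P^4$. So the complexes $(\wedge^2C)(-1)$, $(\wedge^2C)(-2)$ and $(S^3C)(-1)$ have zero hypercohomology. For each of them, the spectral sequence
$$\mathsf E_2^{p,-j}=H^p(\mathcal H^{-j}),\qquad d_s:\mathsf E_s^{p,-j}\to \mathsf E_s^{p+s,\,-j-s+1},$$
converges to zero.

**Step 3: two vanishings.** Consider $(\wedge^2C)(-t)$ with $t\in\{1,2\}$, and let $p\in\{3,4\}$. No nonzero differential leaves $\mathsf E^{p,-1}$, because $p+2>4$. The only incoming differential starts from $H^{p-2}((\det E)(-t))$, which is zero. Hence
$$H^p(E\otimes K(-t))=0\qquad(p=3,4;\ t=1,2).$$

Put $G=E\otimes K(-1)$, so that $H^3(G)=H^4(G(-1))=0$. The surjection $\mathcal O(-1)^n\to M$ gives $H^4(G\otimes M)=0$. The sequence $0\to M\to\mathcal O^n\to E\to0$ then gives $H^3(G\otimes E)=0$. Passing to a direct summand, we get
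$$H^3(S^2E\otimes K(-1))=0.\tag{7}$$

Next, $H^0(E(-2))\simeq H^1(M(-2))\simeq H^2(K(-2))$. The last group vanishes by Lemma 1, applied to the globally generated rank two bundle $K^*(-1)$. Since $\det K=\mathcal O(-m-2)$ and $E^*\simeq E(-m)$, Serre duality gives
$$H^4\big(E\otimes(\det K)(-1)\big)\simeq H^0(E(-2))^*=0.\tag{8}$$

**Step 4: conclusion.** Consider the spectral sequence of $(S^3C)(-1)$. No differential enters the row $\mathsf E^{p,0}_2=H^p\big((S^3E)(-1)\big)$. The differentials leaving $\mathsf E^{3,0}$ vanish for dimension reasons. Those leaving $\mathsf E^{1,0}$ land in subquotients of the groups (7) and (8), so they vanish too.

As the spectral sequence converges to zero,
$$H^1\big((S^3E)(-1)\big)=H^3\big((S^3E)(-1)\big)=0 .$$
Therefore $\chi\big((S^3E)(-1)\big)\ge0$, which contradicts (6). ∎
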